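\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Interval solutions for optimal stopping problems with logconcave reward functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Yao proved that the perpetual optimal stopping problem for a random walk or a L\'evy process has a one-sided solution if the reward function is increasing and logconcave and the discount rate is nonnegative. We show that logconcavity alone determines the shape of the solution. For every logconcave reward, every real discount rate and every random walk or L\'evy process, the ratio of the value function to the reward is quasiconvex, so the stopping region is an interval. For nonnegative discount rates the same holds for all order-preserving nonexpansive Markov processes, which include autoregressive sequences, L\'evy-driven Ornstein--Uhlenbeck processes and reflected L\'evy processes. We determine when the first entrance time into the interval is optimal, and we prove that the interval property characterizes logconcavity. We also give necessary and sufficient conditions for the stopping region of a random walk or L\'evy process to be nonempty. These settle the question of when the optimal threshold of Lin and Yao is finite.
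\end{abstract}

\noindent\emph{Keywords:} optimal stopping; logconcave function; double continuation region; negative discount rate; random walk; L\'evy process; monotone Markov process.

\noindent 2020 Mathematics Subject Classification: Primary 60G40; Secondary 60G50, 60G51, 62L15.

\section{Introduction}

Let $X^x=\{X^x_t\}$ be a real Markov process started at $x$, with time running through $\{0,1,\dots\}$ or $[0,\infty)$. Given a reward function $g\ge0$ and a discount rate $q$, consider
\begin{equation}\label{eq:V}
V(x)=\sup_{\tau\in\mathcal M}J_x(\tau),\qquad J_x(\tau)=E\left(e^{-q\tau}g(X^x_\tau)\one_{\{\tau<\infty\}}\right),
\end{equation}
where $\mathcal M$ is the class of $[0,\infty]$-valued stopping times. A stopping time is \emph{optimal at $x$} if it attains this supremum. Put
\[
I=\{x:g(x)>0\},\qquad S=\{x\in I:V(x)=g(x)\},\qquad \tau_K=\inf\{t\ge0:X^x_t\in K\}.
\]
We call $S$ the stopping region. The words ``increasing'' and ``decreasing'' are used in the weak sense, and an interval may be empty, a single point or unbounded.

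For random walks and L\'evy processes with $q\ge0$, the set $S$ was found to be a half-line for put, call and power rewards by Darling, Liggett and Taylor \cite{DLT}, Mordecki \cite{Mo} and Novikov and Shiryaev \cite{NS}, among others. Hsiau, Lin and Yao \cite{HLY} traced this to the monotonicity and logconcavity of $g$, for processes without upward overshoots. Lin and Yao \cite[Theorems 2.1 and 3.1]{LY} then treated all random walks and L\'evy processes: if $q\ge0$ and $g$ is nonconstant, increasing, logconcave and right-continuous, there is $u\in[-\infty,\infty]$ such that $V>g$ on $(-\infty,u)$ and $V=g$ on $[u,\infty)$, and $\tau_{[u,\infty)}$ is optimal when $u<\infty$. Three questions remain.

(Q1) What happens if $g$ is not monotone, or if $q<0$? The payoff $(\min\{e^x-K_1,K_2-e^x\})^+$ of a butterfly spread is logconcave but not monotone, and negative rates arise in stock loans and real options. The process can now jump over $S$ and return from the other side, so the problem no longer reduces to the ascending ladder process.

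(Q2) Are independent increments needed?

(Q3) When is $u<\infty$? Let $\beta$ be the limiting slope of $\log g$ at $+\infty$. The case in which $Ee^{\beta X_1^0}<e^q$ but $Ee^{(\beta+\delta)X_1^0}=\infty$ for all $\delta>0$ is left open in \cite[Section 5]{LY}.

This paper answers all three. In Section 2 we prove that $V/g$ is quasiconvex on $I$ for \emph{every} logconcave $g$, so that $S$ is an interval. This holds for all random walks and L\'evy processes with any $q\in\R$, and for all order-preserving nonexpansive Markov processes with any $q\ge0$. No integrability or continuity is assumed. For upper semicontinuous $g$ we also give a necessary and sufficient condition for $\tau_S$ to be optimal. Section 3 works this condition out for random walks and L\'evy processes. If $V$ is finite and $S\neq\emptyset$, then $\tau_S$ is optimal, except in one critical case in which $S$ is a single point that the process may miss. Section 4 shows that the interval property characterizes logconcavity and that the hypotheses on the process cannot be dropped. Section 5 decides when $S$ is empty, bounded or unbounded, which answers (Q3). The longer proofs are collected in Section 6.

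The main idea is the following. Suppose that some stopping rule beats immediate stopping at $y$. Weight its outcomes by the rewards they earn. If the weighted mean displacement is nonnegative, then from any $x\le y$ we repeat the rule until the process is back at or above $x$, and logconcavity shows that this beats stopping at $x$. If the mean is nonpositive, the same is true for all $x\ge y$. Iterating up to a ladder epoch is a device of \cite{LY} and \cite{CI}. Here it is applied not to $X$ but to a reward-weighted walk built from an arbitrary stopping rule.

We end the introduction with other related work. Christensen and Irle \cite{CI} obtained the monotone result for random walks under an integrability condition, as part of a general method for one-sided problems. The monotone L\'evy case was revisited by Lin \cite{Lin}. Threshold rules for autoregressive sequences with particular rewards appear in \cite{CIN}. For puts and calls with $q<0$, the stopping region is known to be an interval; see Battauz, De Donno and Sbuelz \cite{BDS}, De Donno, Palmowski and Tumilewicz \cite{DPT}, and Palmowski, P\'erez and Yamazaki \cite{PPY}. There the reason is that the value is convex in the price $e^x$ while the payoff is affine on $I$, which is special to these payoffs. Boyarchenko and Levendorski\u{\i} \cite{BL} treat entry and exit problems with nonmonotone payoff streams. Mordecki and Oli\'u Eguren \cite{MO} give a verification theorem for the opposite geometry, in which the continuation region is an interval. Egami and Koike \cite{EK} develop a constructive method for piecewise smooth rewards and spectrally negative processes. To our knowledge, none of these works gives the interval property for general logconcave rewards.

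\section{Optimal stopping for nonexpansive Markov processes}

We treat discrete and continuous time together. Let $\xi=\{\xi_t\}$ be a random walk or a L\'evy process in $\R^d$ with $\xi_0=0$, realized on its canonical path space. Let $\{\mathcal F_t\}$ be the natural enlargement of its filtration, and let $(\theta_s\xi)_t=\xi_{s+t}-\xi_s$. The class $\mathcal M$ refers to $\{\mathcal F_t\}$.

Let $D\subset\R$ be a closed interval. We assume that $X^x_t=X^x_t(\xi)\in D$, $x\in D$, is a \emph{flow}: it is measurable in $(x,t,\xi)$, depends only on $\{\xi_s\}_{s\le t}$, and satisfies
\[
X^x_0=x,\qquad X^x_{s+t}(\xi)=X^{z}_t(\theta_s\xi)\quad\text{with }z=X^x_s(\xi).
\]
In continuous time we also require that $t\mapsto X^x_t$ be c\`adl\`ag, and continuous at each time at which $\xi$ is continuous. We work under one of two conditions.
\begin{itemize}
\item[(C1)] $q\ge0$, and $0\le X^y_t-X^x_t\le y-x$ for all $t$ and all $x\le y$ in $D$.
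\item[(C2)] $q\in\R$, $D=\R$ and $X^x_t=x+\xi_t$, where $\xi$ is real-valued and not identically zero.
\end{itemize}

\begin{rem}
Besides random walks and L\'evy processes, (C1) covers the following.

(a) Every Markov chain on $D$ for which $X_1^x$ is stochastically increasing in $x$ and $X^x_1-x$ is stochastically decreasing in $x$. Indeed, the quantile function $F(x,\cdot)$ of $X^x_1$ satisfies $0\le F(y,v)-F(x,v)\le y-x$ for $x\le y$, and we may set $X_{n+1}=F(X_n,\xi_{n+1}-\xi_n)$ with uniform increments. An example is an AR(1) sequence with coefficient in $[0,1]$ and arbitrary innovations.

(b) The solution of $dX_t=b(X_t)\,dt+d\xi_t$, where $b$ is decreasing and Lipschitz.

(c) The reflected process $X^x_t=\xi_t+\max\{x,-\inf_{s\le t}\xi_s\}$ on $D=[0,\infty)$.
\end{rem}

Except in Theorem \ref{t:conv}, $g:D\to[0,\infty)$ is logconcave and the interval $I$ has nonempty interior. Write $h=\log g$. A number $\lambda$ is a \emph{supergradient} of $h$ at $y\in I$ if $h(z)\le h(y)+\lambda(z-y)$ for all $z\in I$. One exists at every interior point. When $x$ is fixed, we write $Y_t=e^{-qt}g(X^x_t)$ and $Y_\infty=0$, so that $J_x(\tau)=EY_\tau$.

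\begin{thm}\label{t:shape}
Assume {\upshape(C1)} or {\upshape(C2)}. Then
\begin{equation}\label{eq:qc}
\frac{V(y)}{g(y)}\le\max\left\{\frac{V(x)}{g(x)},\frac{V(z)}{g(z)}\right\}\qquad\text{for all }x<y<z\text{ in }I.
\end{equation}
In particular, $S$ is an interval. Under {\upshape(C1)}, moreover, $V/g$ is decreasing on every subinterval of $I$ on which $g$ is increasing, and increasing on every subinterval on which $g$ is decreasing.
\end{thm}

\begin{thm}\label{t:opt}
Assume {\upshape(C1)}. Let $g$ be upper semicontinuous and $S\ne\emptyset$. Then $V$ is finite, and for each $x\in D$ the following are equivalent.
\begin{itemize}
\item[\upshape(i)] Some stopping time is optimal at $x$.
\item[\upshape(ii)] $\tau_S$ is optimal at $x$.
\item[\upshape(iii)] $Y_t\to0$ as $t\to\infty$, a.s. on $\{\tau_S=\infty\}$.
\end{itemize}
If $q>0$, these statements hold for every $x\in D$.
\end{thm}

\begin{col}\label{c:one}
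\begin{itemize}
\item[\upshape(i)] Assume {\upshape(C1)}, and let $g$ be increasing and right-continuous. Then $S=I\cap[u,\infty)$ for some $u\in[-\infty,\infty]$. If $q>0$ and $S\neq\emptyset$, then $\tau_S$ is optimal at every $x$.
\item[\upshape(ii)] Assume {\upshape(C2)}. Let $V^{\pm}(x)$ be the supremum of $J_x(\tau)$ over those $\tau$ for which $\pm\xi_\tau\ge0$ on $\{\tau<\infty\}$. On $I$, the ratio $V^+/g$ is decreasing, $V^-/g$ is increasing, and
\[
V=\max\{V^+,V^-\}.
\]
\end{itemize}
\end{col}

\begin{rem}
Part (i) extends the one-sided theorem of \cite{LY} beyond independent increments. Part (ii) says that nothing is lost by deciding in advance on which side of the starting point to stop. It exhibits $S$ as the intersection of the upper half-line $\{V^+=g\}$ of $I$ with the lower half-line $\{V^-=g\}$.
\end{rem}

\begin{rem}
The interval $S$ need not be closed, even if $g$ is upper semicontinuous. For $g(x)=e^x\one_{[0,1]}(x)$, $X^x_n=x+n/2$ and $q=0$, we have $S=(1/2,1]$.
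\end{rem}

We use three standard consequences of the independence of the increments of $\xi$.
\begin{itemize}
\item[(F1)] For $\sigma\in\mathcal M$, on $\{\sigma<\infty\}$ the process $\theta_\sigma\xi$ is independent of $\mathcal F_\sigma$ and has the law of $\xi$. Also $\sigma+\tau\circ\theta_\sigma\in\mathcal M$ for $\tau\in\mathcal M$.
\item[(F2)] If $K\subset S$ is closed, then $J_x(\tau\wedge\tau_K)\ge J_x(\tau)$ for all $\tau\in\mathcal M$. Indeed, given $\mathcal F_{\tau_K}$, on $\{\tau_K<\tau\}$ the time $\tau-\tau_K$ is a stopping time of the shifted process, and $V=g$ at $X^x_{\tau_K}\in K$ (cf. \cite[Lemma 3.4]{LY}).
\item[(F3)] If stopping times $\sigma_n$ increase to $\sigma$, then $X^x_{\sigma_n}\to X^x_\sigma$ a.s. on $\{\sigma<\infty\}$. This is inherited from the quasi-left-continuity of $\xi$.
\end{itemize}

The theorems rest on three lemmas, of which the first is the key to the paper.

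\begin{lem}\label{l:key}
Assume {\upshape(C1)} or {\upshape(C2)}. Let $y\in I$ and $1<m<V(y)/g(y)$. Then at least one of the following holds.
\begin{itemize}
\item[$(+)$] For each $x\in I$ with $x\le y$ there is $\sigma^x\in\mathcal M$ such that $J_x(\sigma^x)\ge mg(x)$ and $X^x_{\sigma^x}\ge x$ on $\{\sigma^x<\infty\}$.
\item[$(-)$] For each $x\in I$ with $x\ge y$ there is $\sigma^x\in\mathcal M$ such that $J_x(\sigma^x)\ge mg(x)$ and $X^x_{\sigma^x}\le x$ on $\{\sigma^x<\infty\}$.
\end{itemize}
The times $\sigma^x$ can be chosen jointly measurable in $(x,\xi)$. Under {\upshape(C1)}, $(+)$ holds if $g(z)>g(y)$ for some $z>y$, and $(-)$ holds if $g(z)>g(y)$ for some $z<y$.
\end{lem}

\begin{lem}\label{l:inS}
Assume {\upshape(C1)} or {\upshape(C2)}. If $J_x(\tau)=V(x)<\infty$, then $X^x_\tau\in S$ a.s. on $\{Y_\tau>0\}$.
\end{lem}

\begin{lem}\label{l:dom}
Assume {\upshape(C1)} and $S\ne\emptyset$. Then $V$ is finite, and there is a closed set $K_0\subset S$, possibly empty, such that $g$ is bounded on $D\setminus K_0$ and $E\sup_{t\le\tau_{K_0}}Y_t<\infty$ for every $x\in D$.
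\end{lem}

These are proved in Section 6. The proof of Lemma \ref{l:dom} uses Theorem \ref{t:shape}, which depends only on Lemma \ref{l:key}.

\begin{proof}[\bf Proof of Theorem \ref{t:shape}]
Since $V\ge g$, we may assume $V(y)>g(y)$. For each $m\in(1,V(y)/g(y))$, Lemma \ref{l:key} gives $V(x)\ge mg(x)$ or $V(z)\ge mg(z)$. This proves (\ref{eq:qc}). As $S=\{x\in I:V(x)/g(x)\le1\}$, it is an interval.

Now assume (C1), and let $g$ be increasing on $[x,y]\subset I$ with $x<y$. If $V(y)=g(y)$, then $V(x)/g(x)\ge V(y)/g(y)$ trivially. Otherwise, since $q\ge0$, there is $z$ with $g(z)>g(y)$, and logconcavity forces $z>y$. So $(+)$ holds for every $m\in(1,V(y)/g(y))$, and again $V(x)/g(x)\ge V(y)/g(y)$. The decreasing case is symmetric.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:opt}]
By Lemma \ref{l:dom}, $V$ is finite and $g$ is bounded off $S$. Hence (iii) holds if $q>0$. Clearly (ii) implies (i).

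\emph{(iii) implies (ii).} We use a lattice argument familiar from the general theory of optimal stopping (cf. \cite{ElK}). Since $S$ is an interval, there are closed sets $K_0\subset K_1\subset\cdots$ with union $S$, where $K_0$ is given by Lemma \ref{l:dom}. Then $\tau_{K_n}\downarrow\tau_S$. Put $\Delta(\tau)=V(x)-J_x(\tau)\ge0$. From $Y_{\sigma\wedge\tau}+Y_{\sigma\vee\tau}=Y_\sigma+Y_\tau$ we get
\begin{equation}\label{eq:lat}
\Delta(\sigma\wedge\tau)\le\Delta(\sigma)+\Delta(\tau).
\end{equation}
By (F2) there are $\rho_n\le\tau_{K_n}$ with $\Delta(\rho_n)\le2^{-n}$. Set $\sigma_n=\inf_{j\ge n}\rho_j$ and $\sigma=\lim_n\sigma_n$, so that $\sigma_n\uparrow\sigma\le\tau_S$. All these times are at most $\tau_{K_0}$, so Lemma \ref{l:dom} allows us to use the reverse Fatou lemma.

By (\ref{eq:lat}), $\Delta(\rho_n\wedge\dots\wedge\rho_j)\le2^{1-n}$. Let $j\to\infty$. As $X^x$ is right-continuous and $g$ is upper semicontinuous, we obtain $\Delta(\sigma_n)\le2^{1-n}$. Next, $\limsup_nY_{\sigma_n}\le Y_\sigma$ a.s. This follows from (F3) on $\{\sigma<\infty\}$, and from (iii) on $\{\sigma=\infty\}\subset\{\tau_S=\infty\}$. Thus $\Delta(\sigma)=0$.

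By Lemma \ref{l:inS}, on $\{Y_\sigma>0\}$ we have $X^x_\sigma\in S$, and hence $\sigma=\tau_S$, a.s. Therefore $Y_{\tau_S}\ge Y_\sigma$ a.s., and $\tau_S$ is optimal.

\emph{(i) implies (iii).} Let $\tau$ be optimal. We may redefine $\tau$ to be $\infty$ on $\{Y_\tau=0\}$. By Lemma \ref{l:inS}, we then have $\tau=\infty$ a.s. on $\{\tau_S=\infty\}$. For $\varepsilon>0$ let $\rho_n=\inf\{t\ge n:Y_t\ge\varepsilon\}$. Upper semicontinuity gives $Y_{\rho_n}\ge\varepsilon$ on $\{\rho_n<\infty\}$, so
\[
V(x)\ge J_x(\tau\wedge\rho_n)\ge E(Y_\tau;\tau\le n)+\varepsilon P\Big(\tau_S=\infty,\ \limsup_{t\to\infty}Y_t>\varepsilon\Big).
\]
The first term on the right tends to $V(x)<\infty$ as $n\to\infty$. Hence the probability is zero for every $\varepsilon>0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:one}]
(i) By Theorem \ref{t:shape}, $V/g$ is decreasing on $I$, so $S$ is an upper half-line of $I$. Let $u=\inf S$. By (C1), $V$ is increasing. If $u$ belonged to $I\setminus S$, we would have $V(u)\le V(u+)=g(u+)=g(u)$, a contradiction. Optimality follows from Theorem \ref{t:opt}.

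(ii) Taking $\tau=0$ shows that $g\le V^\pm\le V$. Lemma \ref{l:key} with $x=y$ gives $V\le\max\{V^+,V^-\}$ on $I$. Finally, $g(x+z)/g(x)$ is decreasing in $x\in I$ for $z\ge0$, and increasing for $z\le0$.
\end{proof}

\section{Optimal stopping for random walks and L\'evy processes}

In this section we assume (C2). Define
\[
\kappa(\lambda)=\log Ee^{\lambda\xi_1}\in(-\infty,\infty],\qquad \Lambda=\{\lambda\in\R:\kappa(\lambda)\le q\}.
\]
Since $\kappa$ is convex and lower semicontinuous, $\Lambda$ is a closed interval. It contains $0$ if $q\ge0$. For $\lambda\in\Lambda$, let $P^\lambda$ be the Esscher transform of $P$, with density $e^{\lambda\xi_t-\kappa(\lambda)t}$ on $\mathcal F_t$. Under $P^\lambda$ the process $\xi$ is again a random walk or a L\'evy process. With
\[
g_\lambda(x)=e^{-\lambda x}g(x),\qquad q_\lambda=q-\kappa(\lambda)\ge0,
\]
we have, for all $\tau\in\mathcal M$,
\begin{equation}\label{eq:tilt}
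J_x(\tau)=e^{\lambda x}E^\lambda\left(e^{-q_\lambda\tau}g_\lambda(x+\xi_\tau)\one_{\{\tau<\infty\}}\right).
\end{equation}
This change of measure is a familiar tool in optimal stopping; see e.g. \cite{BeLe}. The \emph{tilted problem} $(P^\lambda,q_\lambda,g_\lambda)$ has a logconcave reward and satisfies (C1). It has the same stopping region and the same optimal times as (\ref{eq:V}). In particular,
\begin{equation}\label{eq:max}
\text{every maximum point of }g_\lambda\text{ lies in }S\qquad(\lambda\in\Lambda).
\end{equation}
Note that a logconcave function on $\R$ either is monotone or tends to $0$ at both $\pm\infty$. In the second case it attains its maximum if it is upper semicontinuous. We write $h'$ for the right derivative of $h$ on the interior of $I$. We call $\xi$ \emph{nonlattice} if it does not live on $a\Z$ for any $a>0$.

\begin{thm}\label{t:levy}
Assume {\upshape(C2)} and let $g$ be upper semicontinuous.
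\begin{itemize}
\item[\upshape(i)] If $\Lambda=\emptyset$, then $V(x)=\infty$ for some $x$. If in addition $\xi_1$ takes both signs with positive probability, then $V=\infty$ on the interior of $I$.
\item[\upshape(ii)] If $\Lambda\ne\emptyset$ and $S\ne\emptyset$, then $V$ is finite and $\tau_S$ is optimal at every $x\in\R$, unless
\begin{equation}\label{eq:exc}
\begin{gathered}
S\text{ is a single point }c,\text{ and for some }\lambda\text{ with }\kappa(\lambda)=q\\
\text{the process }\xi\text{ is recurrent and nonlattice under }P^\lambda.
\end{gathered}
\end{equation}
Under $(\ref{eq:exc})$ we have $V(x)=g(c)e^{\lambda(x-c)}$. An optimal time at $x$ then exists if and only if $P^\lambda(\tau_S<\infty)=1$, in which case $\tau_S$ is optimal.
\item[\upshape(iii)] If $\Lambda\ne\emptyset$ and $S=\emptyset$, let $\lambda\in\Lambda$. Then $g_\lambda$ is monotone, say increasing, and $V(x)=V(0)e^{\beta x}$, where $\beta=\lim_{z\to\infty}h'(z)$ and $V(0)\in(0,\infty]$. If $V(0)<\infty$, no stopping time is optimal at any $x$.
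\end{itemize}
\end{thm}

\begin{rem}
The exception is real. Take $g(x)=e^{-x^2}$ and $q=0$. For Brownian motion and for the standard Gaussian random walk alike, $V\equiv1$ and $S=\{0\}$. For the former $\tau_S$ is optimal. For the latter no stopping time is optimal at $x\ne0$.
\end{rem}

We recall three classical facts about a process $\xi$ as in (C2); see \cite[Chapter 8]{Ch} and \cite[Sections 35--37]{Sa}. First, either $\limsup_t\xi_t=\infty$ a.s. or $\xi_t\to-\infty$ a.s. Second, either $|\xi_t|\to\infty$ a.s., or $\xi$ is recurrent; in the recurrent case every point of the smallest closed group on which $\xi$ lives is a.s. a limit point of $\xi_t$ as $t\to\infty$. Third, a random walk with mean zero is recurrent.

\begin{proof}[\bf Proof of Theorem \ref{t:levy}(i)]
Suppose that $\xi_1$ takes both signs and that $V(y)<\infty$ at an interior point $y$ of $I$. We show that $\Lambda\ne\emptyset$. For large $b$ the function
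\[
\varphi_b(\lambda)=e^{-q}E(e^{\lambda\xi_1};|\xi_1|\le b)
\]
is smooth and tends to $\infty$ as $\lambda\to\pm\infty$. Let $m_b$ be its minimum, attained at $\lambda_b$. The probability law $m_b^{-1}e^{-q+\lambda_bz}\one_{\{|z|\le b\}}P(\xi_1\in dz)$ has mean zero. So the random walk $\{W_n\}$ with this step law satisfies $\sum_nP(|W_n|\le\varepsilon)=\infty$ for all $\varepsilon>0$. Choose $\varepsilon,c>0$ with $g\ge c$ on $[y-\varepsilon,y+\varepsilon]$. Then
\[
V(y)\ge e^{-qn}Eg(y+\xi_n)\ge c\,e^{-|\lambda_b|\varepsilon}\,m_b^n\,P(|W_n|\le\varepsilon)\qquad\text{for all }n,
\]
which forces $m_b\le1$. The sets $\{\varphi_b\le1\}$ are thus nonempty, compact and decreasing in $b$. A common point lies in $\Lambda$ by monotone convergence.

It remains, by symmetry, to consider the case $\xi_1\ge0$ a.s. If $\Lambda=\emptyset$, then
\[
p:=e^{-q}P(\xi_1=0)=\lim_{\lambda\to-\infty}e^{\kappa(\lambda)-q}\ge1.
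\]
Choose $x$ with $c:=E(g(x+\xi_1);\xi_1>0)>0$. On the event that exactly one of the first $n$ unit increments is nonzero, stopping at time $n$ earns $np^{n-1}e^{-q}c$. This tends to $\infty$, so $V(x)=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:levy}(ii)]
Fix $\lambda\in\Lambda$, taking the one in (\ref{eq:exc}) if (\ref{eq:exc}) holds. We apply Theorem \ref{t:opt} to the tilted problem. It shows that $V$ is finite and settles the case $q_\lambda>0$. Let $q_\lambda=0$. We must decide whether $g_\lambda(x+\xi_t)\to0$ holds $P^\lambda$-a.s. on $\{\tau_S=\infty\}$.

Suppose that $g_\lambda$ is monotone. If it is constant, then $S=\R$. If it is nonconstant and, say, increasing, then $g_\lambda(-\infty)=0$, and $S$ contains an upper half-line by Theorem \ref{t:shape}. So $\xi_t\to-\infty$ a.s. on $\{\tau_S=\infty\}$, and the condition holds.

Suppose that $g_\lambda(\pm\infty)=0$. The condition holds if $|\xi_t|\to\infty$, so let $\xi$ be recurrent under $P^\lambda$. Assume first that the group of $\xi$ is $a\Z$. Then either $g_\lambda$ vanishes on $x+a\Z$, or it has a positive maximum over that set. Such a maximum point lies in $S$ and is visited a.s. In both cases the condition holds.

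Finally let $\xi$ be nonlattice. Then every open interval is visited at arbitrarily large times, so $\limsup_tg_\lambda(x+\xi_t)=\max g_\lambda$ a.s. Hence the tilted value function is the constant $\max g_\lambda$, and $S$ is the set of maximum points of $g_\lambda$. The condition now holds exactly when $P^\lambda(\tau_S<\infty)=1$. This is automatic if $S$ has more than one point, and otherwise we are in case (\ref{eq:exc}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:levy}(iii)]
By (\ref{eq:max}), $g_\lambda$ has no maximum point, so it is monotone and nonconstant. Say it is increasing; it is then right-continuous. We have $P^\lambda(\xi_1>0)>0$, since otherwise $S=I$. In particular $V>0$. The tilted problem thus satisfies the hypotheses of \cite[Theorems 2.1 and 3.1]{LY}, with $u=\infty$. Part (ii) of those theorems states that the value function is then a constant in $(0,\infty]$ times $e^{\gamma x}$, where $\gamma$ is the limiting slope of the logarithm of the reward. Here $\gamma=\beta-\lambda$, and (\ref{eq:tilt}) gives the formula. If $V(x)<\infty$, an optimal time would earn $0$ by Lemma \ref{l:inS}, which is impossible.
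\end{proof}

\section{On the necessity of the hypotheses}

Every logconcave function is bounded by a multiple of some exponential. Among functions with such a bound, the interval property characterizes logconcavity. A converse of this kind for one-sided solutions was given in \cite{HLY}.

\begin{thm}\label{t:conv}
Let $g:\R\to[0,\infty)$ be a Borel function with $g(x)\le Ce^{\lambda x}$ for some $C>0$ and $\lambda\in\R$. Then $g$ is logconcave if and only if $S$ is an interval for every random walk and every $q\in\R$. If $g$ is bounded, it suffices to consider $q>0$.
\end{thm}

\begin{proof}
The ``only if'' part is Theorem \ref{t:shape}; it is trivial if $I$ has at most one point. For the converse we use only the walks $\xi_n=na$, $a\ne0$. For these, the pairs $(g,q)$ and $(g_\lambda,q-\lambda a)$ have the same stopping region. So we may assume that $g$ is bounded, and we use only $q>0$. Any two points of $I$ lie in $S$ when $q$ is large, so $I$ is an interval.

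Fix $x\in I$ and $a>0$. The set $\mathcal N=\{n\in\Z:x+na\in I\}$ is an interval of integers. Put $h_n=h(x+na)$ and $\delta_n=h_{n+1}-h_n$, where the indices are in $\mathcal N$. The set
\[
\mathcal S_q=\{n\in\mathcal N:h_j-qj\le h_n-qn\text{ for all }j>n\text{ in }\mathcal N\}
\]
indexes the points of $S$ in $x+a\Z$, so it is an interval of integers. Since $h$ is bounded above, for each $n\in\mathcal N$ the maximum of $h_j-qj$ over $j\ge n$ is attained, and it is attained at a point of $\mathcal S_q$. Therefore $n\in\mathcal S_q$ implies $j\in\mathcal S_q$ for all $j\ge n$ in $\mathcal N$, and so $\delta_j\le q$ for all $j\ge n$.

Let $n,n+1\in\mathcal N$ and $s_n=\sup_{j>n}(h_j-h_n)/(j-n)<\infty$. Then $n\in\mathcal S_q$ for every $q>s_n^+$, whence $\delta_j\le s_n^+$ for $j\ge n$. If $s_n>0$, the supremum is attained. Then $s_n$ is an average of numbers $\delta_n,\dots,\delta_{j-1}$, each at most $s_n$, so $\delta_n=s_n$. In either case $\delta_j^+\le\delta_n^+$ for $j\ge n$. The walk with step $-a$ shows in the same way that $\delta_j^-\ge\delta_n^-$ for $j\ge n$. Hence $\delta_n$ is decreasing.

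Thus $h$ satisfies the concavity inequality on $I$ for all rational weights. By Sierpi\'nski's theorem, a measurable midpoint concave function on an open interval is continuous. So the inequality holds for all weights.
\end{proof}

\begin{rem}
Some growth condition is needed. The function $g(x)=1+e^x$ is not logconcave. Yet $S=\R$ if $0,1\in\Lambda$, and otherwise $V\equiv\infty$ and $S=\emptyset$.
\end{rem}

\begin{rem}
None of the three inequalities in (C1) can be dropped, and the state space must be one-dimensional. In each example below $g$ is logconcave and $X_{n+1}=F(X_n)$ is deterministic, so that $V(x)=\sup_ne^{-qn}g(F^n(x))$.

(a) \emph{Negative rate.} Let $F(x)=\max\{\min\{x+2,0\},x+\frac12\}$, which is increasing and nonexpansive. Let $h(x)=\min\{-x,3-4x\}$ and $q=-1$. The orbit of $-2$ is $-2,0,\frac12,1,\frac32,\dots$, and one finds $-2,1\in S$ but $0\notin S$.

(b) \emph{Expansion.} Let $F(x)=\min\{2x,2\}$ on $[0,2]$ and $F(x)=x$ elsewhere. Let $g(x)=e^x$ and $q=\frac12$. Then $0,2\in S$ but $1\notin S$.

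(c) \emph{Order reversal.} Let $F(x)=-x$, $g(x)=e^x\one_{[-2,1]}(x)$ and $q=1$. Then $-2,1\in S$ but $-1\notin S$.

(d) \emph{Two dimensions.} Let $F(x)=x+(1,0)$ on $\R^2$, $h(x)=-\max\{|x_1|,|x_2|\}$ and $q=0$. Then $(-1,\pm1)\in S$ but $(-1,0)\notin S$, so $S$ is not convex.
\end{rem}

\section{Conditions for $S\ne\emptyset$ and concluding remarks}

We return to (C2). Theorem \ref{t:levy} leaves one thing to decide, namely whether $S$ is empty. The next theorem decides this, and also whether $S$ is bounded above. The corresponding statements at $-\infty$ follow by reflection. We write $z^-=\max\{-z,0\}$.

\begin{thm}\label{t:fin}
Assume {\upshape(C2)}. Let $g$ be upper semicontinuous and $\Lambda\ne\emptyset$. When $I$ is unbounded above, put $\beta=\lim_{x\to\infty}h'(x)\in[-\infty,\infty)$.
\begin{itemize}
\item[\upshape(i)] If some supergradient of $h$ at $y\in I$ belongs to $\Lambda$, then $y\in S$.
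\item[\upshape(ii)] Let $I$ be unbounded above. If $\beta>\sup\Lambda$, then $V=\infty$ on $I$. If $\beta<\inf\Lambda$, then $S$ is bounded above.
\item[\upshape(iii)] Let $I$ be unbounded above, $\beta\in\Lambda$, and $h'>\beta$ everywhere. Then $S$ is empty or an upper half-line. It is nonempty if and only if one of the following holds:
\begin{itemize}
\item[\upshape(a)] $\kappa(\beta)<q$ and $Eg(\xi_1)<\infty$;
\item[\upshape(b)] $\kappa(\beta)=q$, $\xi_t\to-\infty$ $P^\beta$-a.s., and
\begin{equation}\label{eq:test}
E^\beta\int_{(-\infty,\xi_1)}A(\xi_1-s)\,dg_\beta(s)<\infty,\quad\text{where }A(y)=\frac{y}{E^\beta\min\{\xi_1^-,y\}}.
\end{equation}
\end{itemize}
\item[\upshape(iv)] Suppose that $h$ has no supergradient in $\Lambda$. Then, after a reflection if necessary, $I$ is unbounded above, and either $\beta>\sup\Lambda$ or the hypotheses of {\upshape(iii)} hold.
\end{itemize}
\end{thm}

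By (i) and (iv), these criteria always decide whether $S=\emptyset$. If $I$ is unbounded above and neither (ii) nor (iii) applies, then $h'(x)\in\Lambda$ for all large $x$, and $S$ is unbounded above by (i). The answer to (Q3) is a special case.

\begin{col}\label{c:fin}
Assume {\upshape(C2)} with $q\ge0$ and $P(\xi_1>0)>0$. Let $g$ be nonconstant, increasing, logconcave and right-continuous, and let $u=\inf S$ be the optimal threshold.
\begin{itemize}
\item[\upshape(i)] If $h'(x)=\beta$ for large $x$, then $u<\infty$ if and only if $Ee^{\beta\xi_1}\le e^q$.
\item[\upshape(ii)] If $h'>\beta$ everywhere and $\max\{q,\beta\}>0$, then $u<\infty$ if and only if
\[
Ee^{\beta\xi_1}<e^q\quad\text{and}\quad Eg(\xi_1)<\infty.
\]
\item[\upshape(iii)] If $h'>\beta$ everywhere and $q=\beta=0$, then $u<\infty$ if and only if $\xi_t\to-\infty$ a.s. and $(\ref{eq:test})$ holds. When $E\xi_1^-<\infty$, this is equivalent to
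\[
E\xi_1<0\quad\text{and}\quad E\int_{-\infty}^{\xi_1}g(s)\,ds<\infty.
\]
\end{itemize}
\end{col}

\begin{rem}
For $g(x)=(x^+)^\nu$, parts (ii) and (iii) return the moment conditions of Novikov and Shiryaev \cite{NS}, of order $\nu$ for $q>0$ and of order $\nu+1$ for $q=0$.
\end{rem}

Part (iii) of Theorem \ref{t:fin} follows from two lemmas, proved in Section 6. Both assume (C2) and
\begin{equation}\label{eq:red}
\begin{gathered}
q\ge0,\quad g\text{ is increasing and right-continuous},\\
h'>0\text{ everywhere},\quad h'(x)\to0\text{ as }x\to\infty.
\end{gathered}
\end{equation}
Let $\zeta$ be an exponential time of rate $q$ independent of $\xi$, with $\zeta=\infty$ if $q=0$. Put $M=\sup_{t<\zeta}\xi_t$. Call a $[0,\infty]$-valued random variable $W$ \emph{$g$-integrable} if $W<\infty$ a.s. and $Eg(W)<\infty$.

\begin{lem}\label{l:M}
Under $(\ref{eq:red})$, $S\ne\emptyset$ if and only if $M$ is $g$-integrable.
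\end{lem}

\begin{lem}\label{l:test}
Assume $(\ref{eq:red})$. If $q>0$, then $M$ is $g$-integrable if and only if $Eg(\xi_1)<\infty$. If $q=0$, then $M$ is $g$-integrable if and only if $\xi_t\to-\infty$ a.s. and $(\ref{eq:test})$ holds with $\beta=0$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t:fin}]
(i) This restates (\ref{eq:max}).

(ii) Fix $\lambda\in\Lambda$, so that $Ee^{-qn+\lambda\xi_n}\le1$ for all $n$. Let $\beta>\sup\Lambda$. For $x\in I$ and $z\ge0$ we have $g(x+z)\ge g(x)e^{\beta z}$. Since $e^{\beta z}\le e^{\lambda z}$ for $z<0$,
\[
V(x)/g(x)\ge E(e^{-qn+\beta\xi_n};\xi_n\ge0)\ge e^{n(\kappa(\beta)-q)}-1\to\infty.
\]
Now let $\beta<\gamma<\inf\Lambda$. In the same way, $E(e^{-qn+\gamma\xi_n};\xi_n\le0)\ge e^{n(\kappa(\gamma)-q)}-1\to\infty$. So there are $n$ and $b$ with $E(e^{-qn+\gamma\xi_n};-b\le\xi_n\le0)>1$. For all large $x$ we have $h'<\gamma$ on $[x-b,x]$, and hence $g(x+z)\ge g(x)e^{\gamma z}$ for $-b\le z\le0$. For such $x$ we get $J_x(n)>g(x)$.

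(iii) The problem tilted by $\beta$ satisfies (\ref{eq:red}), and $E^\beta g_\beta(\xi_1)=e^{-\kappa(\beta)}Eg(\xi_1)$. Apply Theorem \ref{t:shape} and Lemmas \ref{l:M} and \ref{l:test} to it.

(iv) For $\lambda\in\Lambda$ the function $g_\lambda$ has no maximum point, so it is monotone. After a reflection it is increasing. Then $I$ is unbounded above and $\beta\ge\lambda$. If $\beta\le\sup\Lambda$, then $\beta\in\Lambda$. So $\beta$ is not a supergradient, and $h'>\beta$ everywhere.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:fin}]
Here $0\in\Lambda$ and $\beta\ge0$. If $\beta\notin\Lambda$, then $\beta>\sup\Lambda$ and $S=\emptyset$ by Theorem \ref{t:fin}(ii). So assume $\beta\in\Lambda$. Part (i) then follows from Theorem \ref{t:fin}(i).

For (ii) we only need to exclude case (b) of Theorem \ref{t:fin}(iii). If $\kappa(\beta)=q$ and $\max\{q,\beta\}>0$, then $\beta>0$ and $E^\beta e^{-\beta\xi_1}=e^{-q}\le1$. So $e^{-\beta\xi_n}$ is a nonnegative $P^\beta$-supermartingale, and $\xi_n$ cannot tend to $-\infty$.

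The first assertion of (iii) is case (b). Let $E\xi_1^-<\infty$. Then $\xi_t\to-\infty$ if and only if $E\xi_1<0$, and in that case $A(y)$ lies between two positive multiples of $1+y$. Moreover,
\[
\int_{(-\infty,z)}(1+z-s)\,dg(s)=g(z-)+\int_{-\infty}^zg(s)\,ds.
\]
Since $g(z)/g(z-1)\to1$, the first term on the right is at most twice the second for large $z$. This gives the second assertion.
\end{proof}

In summary, logconcavity reduces problem (\ref{eq:V}) to the choice of two endpoints, and for random walks and L\'evy processes Theorem \ref{t:fin} tells which of them are finite. We have not given closed formulas for the endpoints. Nor have we addressed smooth fit at them, which is analyzed for monotone rewards in \cite[Section 4]{LY}.

\section{Proofs of Lemmas \ref{l:key}--\ref{l:dom}, \ref{l:M} and \ref{l:test}}

\begin{proof}[\bf Proof of Lemma \ref{l:key}]
Choose $\tau\in\mathcal M$ with $J_y(\tau)>mg(y)$. Redefine $\tau$ to be $\infty$ off the event
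\[
\{\tau\le b,\ |X^y_\tau-y|\le b,\ X^y_\tau\in I\}.
\]
Since $g$ is bounded on bounded sets, monotone convergence shows that for large $b$
\[
m_0:=J_y(\tau)/g(y)\in(m,\infty).
\]
If $y$ is the left endpoint of $I$, then $(+)$ concerns only $x=y$, and it holds with $\sigma^y=\tau$. Likewise $(-)$ holds if $y$ is the right endpoint. This agrees with the last assertion of the lemma. So let $y$ be an interior point, and let $\lambda$ be a supergradient of $h$ at $y$.

{\it Step 1: the weighted law.} Put $Z=X^y_\tau-y$ on $\{\tau<\infty\}$, and $k(z)=g(y+z)/g(y)\le e^{\lambda z}$. Then
\[
\nu(dz)=m_0^{-1}k(z)\,E(e^{-q\tau};\tau<\infty,\ Z\in dz)
\]
is a probability law with bounded support. Let $\mu$ be its mean. Under (C1), Jensen's inequality gives
\[
1\ge E(e^{-q\tau};\tau<\infty)=m_0\int\frac{\nu(dz)}{k(z)}\ge m_0\int e^{-\lambda z}\nu(dz)\ge m_0e^{-\lambda\mu},
\]
so that $\lambda\mu>0$. Note also that $\lambda>0$ if $g(z)>g(y)$ for some $z>y$, and $\lambda<0$ if this holds for some $z<y$. Conditions (C1) and (C2) are invariant under reflection. It therefore suffices to prove $(+)$ when $\mu\ge0$. Under (C1) we then have $\lambda>0$.

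{\it Step 2: repeating the rule.} Let $\tau_0=0$ and $\tau_n=\tau_{n-1}+\tau\circ\theta_{\tau_{n-1}}$, with $\tau_n=\infty$ if $\tau_{n-1}=\infty$. On $\{\tau_n<\infty\}$ let $Z_n=Z\circ\theta_{\tau_{n-1}}$. Define
\[
L_n=m_0^{-n}e^{-q\tau_n}\prod_{i=1}^nk(Z_i)\,\one_{\{\tau_n<\infty\}}.
\]
By (F1), $\{L_n\}$ is a martingale with mean one with respect to $\{\mathcal F_{\tau_n}\}$. Under the probability $L_n\cdot P$, the variables $Z_1,\dots,Z_n$ are independent with law $\nu$.

Fix $x\in I$ with $x\le y$. Put $x_n=X^x_{\tau_n}$ on $\{\tau_n<\infty\}$, and
\[
N=\inf\{n\ge1:\tau_n<\infty,\ x_n\ge x\},\qquad\sigma^x=\tau_N\quad(\tau_\infty:=\infty).
\]
Then $\sigma^x$ is a stopping time, jointly measurable in $(x,\xi)$, and $X^x_{\sigma^x}\ge x$ when it is finite.

Let $1\le i\le N$ and $\tau_i<\infty$. Then $x_{i-1}\le x\le y$. The points $x_i$ and $y+Z_i$ are the images of $x_{i-1}$ and $y$ under the same piece of the flow. Hence
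\begin{equation}\label{eq:sand}
x_{i-1}+Z_i\le x_i\le y+Z_i.
\end{equation}
Summing the first inequality gives
\begin{equation}\label{eq:sum}
x_n-x\ge Z_1+\dots+Z_n\qquad(n\le N,\ \tau_n<\infty),
\end{equation}
with equality under (C2).

By (\ref{eq:sum}), $E(L_n;N>n)$ is at most the probability that a random walk with step law $\nu$ is negative at all times $1,\dots,n$. Since $\mu\ge0$, this probability tends to $0$. As $EL_{N\wedge n}=1$, we conclude that
\begin{equation}\label{eq:one}
E(L_N;N<\infty)=1.
\end{equation}

{\it Step 3: the reward.} We claim that on $\{N<\infty\}$
\begin{equation}\label{eq:prod}
\frac{g(x_N)}{g(x)}\ge\prod_{i=1}^Nk(Z_i).
\end{equation}
By (\ref{eq:sand}), $x\le x_N\le y+Z_N$, so $x_N\in I$. The function $f(w)=h(w)-\lambda w$ is increasing on $I\cap(-\infty,y]$ and decreasing on $I\cap[y,\infty)$. If $x_N\le y$, then $f(x_N)-f(x)\ge0$. If $x_N>y$, then $f(x_N)-f(x)\ge f(y+Z_N)-f(y)$. Each difference $f(y+Z_i)-f(y)$ is nonpositive, so in both cases
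\[
f(x_N)-f(x)\ge\sum_{i=1}^N\big(f(y+Z_i)-f(y)\big).
\]
Furthermore, $\lambda(x_N-x)\ge\lambda\sum_{i=1}^NZ_i$. Under (C1) this follows from (\ref{eq:sum}) and $\lambda>0$, and under (C2) it is an equality. Adding the two inequalities and exponentiating gives (\ref{eq:prod}).

Finally, by (\ref{eq:prod}) and (\ref{eq:one}),
\[
J_x(\sigma^x)\ge g(x)E(m_0^NL_N;N<\infty)\ge m_0g(x)\ge mg(x).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:inS}]
By Lemma \ref{l:key}, each $y\in I\setminus S$ lies in a set $B$, equal to $I\cap(-\infty,y]$ or $I\cap[y,\infty)$, with the following property: there are $m>1$ and a measurable family $\sigma^z$ such that $J_z(\sigma^z)\ge mg(z)$ for all $z\in B$. Countably many of these half-lines cover $I\setminus S$.

Suppose that for one of them the event $G=\{\tau<\infty,X^x_\tau\in B\}$ has positive probability. Let $\tau'=\tau$ off $G$. On $G$ let $\tau'=\tau+\sigma^z\circ\theta_\tau$ with $z=X^x_\tau$. By (F1),
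\[
J_x(\tau')\ge J_x(\tau)+(m-1)E(Y_\tau;G)>V(x),
\]
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:dom}]
If $g$ is bounded, take $K_0=\emptyset$. An unbounded logconcave function is monotone, so assume that $g$ is increasing. Pick $c\in S$. By Theorem \ref{t:shape}, $K_0=D\cap[c,\infty)$ is contained in $S$, and $g\le g(c)$ off $K_0$. By (C1), $V$ is increasing, so $V(x)\le V(x\vee c)=g(x\vee c)<\infty$. Finally, $\sup_{t\le\tau_{K_0}}Y_t\le g(c)+Y_{\tau_{K_0}}$ and $EY_{\tau_{K_0}}\le V(x)$.
\end{proof}

For the last two proofs, write $k_x(z)=g(x+z)/g(x)$ for $x\in I$ and $z\ge0$. Under (\ref{eq:red}), $k_x(z)$ is strictly increasing in $z$ and decreases to $1$ as $x\to\infty$. Hence
\begin{equation}\label{eq:sub}
k_x(z+w)=k_x(z)k_{x+z}(w)\le k_x(z)k_x(w)\qquad(z,w\ge0).
\end{equation}
Also $g(w+a)/g(w)\to1$ as $w\to\infty$, for each $a$. So $g$-integrability is unaffected by adding a constant, and a finite $W\ge0$ is $g$-integrable if and only if $Ek_x(W)<\infty$ for some, or equivalently every, $x\in I$. In that case $Ek_x(W)\to1$ as $x\to\infty$, by dominated convergence.

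\begin{proof}[\bf Proof of Lemma \ref{l:M}]
Let $c\in S$. Put
\[
\sigma=\inf\{t:\xi_t\ge1\},\qquad p=P(\sigma<\zeta),\qquad r(x)=E(k_x(\xi_\sigma);\sigma<\zeta)=J_x(\sigma)/g(x).
\]
Then $r(c)\le1$. Since $k_c(\xi_\sigma)>1$, it follows that $p<1$. By dominated convergence $r(x)\to p$ as $x\to\infty$, so we may fix $x$ with $r(x)<1$.

Let $\sigma_0=0$, $\sigma_n=\sigma_{n-1}+\sigma\circ\theta_{\sigma_{n-1}}$ and $N=\sup\{n:\sigma_n<\zeta\}$. Then $P(N\ge n)=p^n$ and $M\le\xi_{\sigma_N}+1$. So $M<\infty$ a.s., and by (\ref{eq:sub}) and (F1),
\[
Ek_x(M)\le k_x(1)\sum_{n\ge0}r(x)^n<\infty.
\]

Conversely, let $M$ be $g$-integrable. We use a majorant of the form $z\mapsto EF(z+M)$, in the tradition of \cite{DLT,Mo,NS}. Choose an integer $b\ge0$ with $p_0:=P(b\le M<b+1)>0$. For $x$ in the interior of $I$ put $\delta_x=e^{h'(x)}-1$, so that $k_x(z)\le1+\delta_xz$ for $0\le z\le1$. Define the nonnegative increasing function
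\[
F_x(w)=\delta_x\min\{w,b+2\}+(k_x(w)-1)\one_{\{w\ge b+1\}},\qquad w\ge0.
\]
For $w\in[b,b+1)$ and $z\ge0$ we have $F_x(w+z)-F_x(w)\ge k_x(z)-1$. Indeed, the first term of $F_x$ provides this when $z\le1$, and the second when $z>1$. Taking $w=M$ gives
\begin{equation}\label{eq:maj}
p_0k_x(z)\le p_0-EF_x(M)+EF_x(z+M)\qquad(z\ge0).
\end{equation}
Since $EF_x(M)\to0$ as $x\to\infty$, we may fix $x$ with $EF_x(M)\le p_0$.

Let $\tau\in\mathcal M$ satisfy $\xi_\tau\ge0$ on $\{\tau<\infty\}$. Given $\mathcal F_\tau$ and $\tau<\zeta$, the variable $M'=\sup_{\tau\le t<\zeta}(\xi_t-\xi_\tau)$ has the law of $M$. Also $\xi_\tau+M'\le M$. So (\ref{eq:maj}) yields
\[
p_0\frac{J_x(\tau)}{g(x)}=p_0E(k_x(\xi_\tau);\tau<\zeta)\le p_0-EF_x(M)+E(F_x(\xi_\tau+M');\tau<\zeta)\le p_0.
\]
Thus $V^+(x)=g(x)$. As $g$ is increasing and $q\ge0$, also $V^-(x)=g(x)$. By Corollary \ref{c:one}(ii), $x\in S$.
\end{proof}

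\begin{proof}[\bf Proof of Lemma \ref{l:test}]
{\it Step 1: reduction to integer times.} Let $M^*=\sup\{\xi_n:n<\zeta,\ n=0,1,\dots\}\le M$. In continuous time choose $b$ with $P(\inf_{t\le1}\xi_t\ge-b)\ge\frac12$. Applying (F1) at the first passage time above $w$ gives
\[
P(M^*\ge w-b)\ge\tfrac12e^{-q}P(M>w).
\]
So $M$ is a.s. finite, or $g$-integrable, exactly when $M^*$ is. We may therefore assume that time is discrete.

{\it Step 2: $q>0$.} Since $M\ge\xi_1$ on $\{\zeta>1\}$, the condition $Eg(\xi_1)<\infty$ is necessary. If it holds, choose $x$ with $e^{-q}Ek_x(\xi_1^+)<1$. From $M\le\sum_{1\le n<\zeta}(\xi_n-\xi_{n-1})^+$ and (\ref{eq:sub}) we get
\[
Ek_x(M)\le\sum_{n\ge0}\big(e^{-q}Ek_x(\xi_1^+)\big)^n<\infty.
\]

{\it Step 3: $q=0$.} Now $M<\infty$ a.s. if and only if $\xi_n\to-\infty$ a.s., which we assume. Let
\[
T=\inf\{n\ge1:\xi_n>0\},\qquad T_-=\inf\{n\ge1:\xi_n\le0\},\qquad H=-\xi_{T_-}.
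\]
Then $P(T<\infty)<1$ and $ET_-<\infty$ \cite[Section XII.2]{Fe}. We first note that $M$ is $g$-integrable if and only if
\begin{equation}\label{eq:lad}
E(g(\xi_T);T<\infty)<\infty.
\end{equation}
Necessity holds because $M\ge\xi_T$ on $\{T<\infty\}$. Conversely, (\ref{eq:lad}) gives $r:=E(k_x(\xi_T);T<\infty)<1$ for large $x$. As $M$ is the sum of the strict ascending ladder heights, (\ref{eq:sub}) gives $Ek_x(M)\le\sum_nr^n<\infty$.

By the duality lemma \cite[Section XII.2]{Fe}, $U(dy)=\sum_{n\ge0}P(T>n,-\xi_n\in dy)$ is the renewal measure of $H$. Conditioning on the last step gives
\[
E(g(\xi_T);T<\infty)=E\int_{\{y<\xi_1\}}g(\xi_1-y)\,U(dy).
\]
Every interval of length one has $U$-measure at most $U[0,1]$, and $g$ decays at least exponentially at $-\infty$. So the integral over $\{y\ge\xi_1\}$ is at most $U[0,1]\sum_{j\ge0}g(-j)<\infty$. Hence (\ref{eq:lad}) is equivalent to the finiteness of
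\begin{equation}\label{eq:U}
E\int g(\xi_1-y)\,U(dy)=E\int_{(-\infty,\xi_1]}U[0,\xi_1-s]\,dg(s).
\end{equation}
The point $s=\xi_1$ makes a bounded contribution, since $g$ has at most one jump.

Erickson's inequality \cite[Lemma 1]{Er} states that
\[
\frac{y}{E\min\{H,y\}}\le U[0,y]\le\frac{2y}{E\min\{H,y\}}\qquad(y>0).
\]
Finally, decomposing according to the value of $T_-$ shows that for $y\ge0$
\[
P(\xi_1^->y)\le P(H>y)\le\sum_{n\ge0}P(T_->n)P(\xi_1^->y)=ET_-\cdot P(\xi_1^->y).
\]
So $U[0,y]$ lies between two positive multiples of $A(y)$ for $y>0$. Therefore (\ref{eq:U}) is finite if and only if (\ref{eq:test}) holds.
\end{proof}

\end{document}
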